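# Yetter-Drinfel'd Hopf algebras over finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract**

We extend Sommerhäuser's structure theorem for cocommutative cosemisimple Yetter-Drinfel'd Hopf algebras from groups of prime order to arbitrary finite groups. Such an algebra is a crossed product of a group and a canonical Yetter-Drinfel'd Hopf subalgebra, whose dimension we bound optimally in terms of the order of the underlying group. This subalgebra is commutative if the underlying group is abelian, but not in general. We disprove the conjecture of Kashina and Sommerhäuser that the core of a grouplike element is trivial. Finally, we show that in characteristic zero every nontrivial semisimple Yetter-Drinfel'd Hopf algebra over a group of prime order $p$ has dimension divisible by $p$, whether or not it is commutative or cocommutative.

# Introduction

A Yetter-Drinfel'd Hopf algebra is called trivial if its quasisymmetry is the usual flip. Y. Sommerhäuser proved that a nontrivial, cocommutative, cosemisimple Yetter-Drinfel'd Hopf algebra over a group of prime order $p$ is a crossed product of $K^{\mathbb Z_p}$ and a group ring, so that $p$ divides its dimension (cf. [9], Sec. 7). He later showed that, in characteristic zero, a commutative semisimple Yetter-Drinfel'd Hopf algebra over a finite abelian group is trivial if its dimension is prime to the order of the group (cf. [10]). That article also studies the subalgebra now called the core of a grouplike element. Y. Kashina and Y. Sommerhäuser pointed out in [5] that no structure theorem was available beyond prime order, even for abelian groups. They found cores with nontrivial action and coaction, and conjectured that cores are nevertheless always trivial.

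Let $G$ be a finite group, $K$ any field, and $A=\bigoplus_{g\in G}A_g$ a Yetter-Drinfel'd Hopf algebra over $K[G]$ that is spanned by grouplike elements. For algebraically closed $K$, this means that $A$ is cocommutative and cosemisimple. We define:

- $G_0$ is the subgroup generated by all $g$ with $A_g\neq0$.
- $G_A$ is the image of $G_0$ in $\operatorname{GL}(A)$. Thus $A$ is trivial if and only if $G_A=\{1\}$.
- $U$ is the subalgebra generated by the elements $(g.y)y^{-1}$, where $g\in G_0$ and $y$ is grouplike, and $U^+:=U\cap\ker\epsilon$.

**Theorem A**

1. $G_0$ is a nilpotent normal subgroup of $G$.
2. $U$ is a finite-dimensional Yetter-Drinfel'd Hopf subalgebra, $A/AU^+$ is a group ring $K[Q]$, and $A$ is a crossed product of $U$ and $K[Q]$.
3. $\dim U$ and $|G_A|$ have the same prime divisors. If $p^d$ and $p^e$ are the exact powers of such a prime in $|G_A|$ and $\dim U$, then
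$$e\le\lfloor d^2/4\rfloor+1.$$
This bound is attained for all $p$ and $d$. If the Sylow $p$-subgroup of $G_A$ is cyclic, then $e=d$.
4. If $G_A$ is abelian, then $U$ is, as an algebra, a product of copies of $K$, and $Q$ acts on $U$ through $Q/[Q,Q]$ by automorphisms of Yetter-Drinfel'd Hopf algebras over $K[G_A]$.

For $|G|=p$, this gives the decomposition of [9]. It also extends the triviality theorem of [10] to nonabelian groups. The fourth assertion is best possible in two respects. For nonabelian $G_A$, the algebra $U$ can be noncommutative. For abelian $G_A$, it can be nontrivial, and our example is even a core, so the conjecture in [5] is false.

Our second result keeps the group of prime order and drops cocommutativity.

**Theorem B** Over a field of characteristic zero, the dimension of a nontrivial, finite-dimensional, semisimple Yetter-Drinfel'd Hopf algebra over $K[\mathbb Z_p]$ is divisible by $p$.

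Two questions are not settled here. We do not list all algebras $U$ and all cocycles that can occur, as [9] does in prime order, and we do not know whether Theorem B has an analogue for all finite groups.

Section 1 fixes the notation. Section 2 studies a symmetric tensor attached to the product of two grouplike elements, and Section 3 derives the structure theorem from it. Section 4 contains the examples. Section 5 proves Theorem B and is independent of Sections 2 to 4. Statements are cited by the number of their paragraph.

# 1 Preliminaries

**1.1** In this section, $K$, $G$, and $A$ are as in Theorem A; $A$ may be infinite-dimensional. We write $X$ for the basis of grouplike elements and $a_g$ for the component of $a\in A$ in $A_g$. We have $h.A_g=A_{hgh^{-1}}$, and the quasisymmetry is $\sigma(a\otimes b)=\sum_g g.b\otimes a_g$. Therefore
$$\Delta(ab)=\sum_g a_{(1)}(g.b_{(1)})\otimes (a_{(2)})_g\,b_{(2)},\qquad S(ab)=\sum_g S(g.b)S(a_g),$$
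and $\Delta S=\sigma(S\otimes S)\Delta$. The antipode of a finite-dimensional Yetter-Drinfel'd Hopf algebra is bijective (cf. [10], Par. 1.3).

Products in $A\otimes A$ refer to the ordinary tensor product algebra unless we specify the braided one, $A\hat\otimes A$. Every one-sided coideal of $A$ is a subcoalgebra and is spanned by a subset of $X$. Every $y\in X$ has the inverse $S(y)$. For $g\in G$, we put $[g,y]:=(g.y)y^{-1}$. Then
$$[gh,y]=[g,h.y][h,y],\qquad h.[g,y]=[hgh^{-1},h.y]. \tag{1}$$

**1.2** For $x\in X$, define
$$T_x:=\{g\in G\mid x_g\ne0\},\qquad C_x:=\operatorname{Span}\{x_g\mid g\in T_x\}.$$

**Lemma** $T_x$ is an abelian subgroup, and $K[T_x]$ is a product of copies of $K$. The space $C_x$ is a subcoalgebra whose grouplike elements are
$$\gamma.x:=\sum_{g}\gamma(g)x_g,\qquad\gamma\in\hat T_x:=\operatorname{Hom}(T_x,K^\times).$$

**Proof.** Comparing degrees gives $\Delta(x_g)=\sum_{hk=g}x_h\otimes x_k$. So $T_x$ is closed under multiplication, and $C_x$ is a subcoalgebra with dual algebra $K[T_x]$. Since $C_x$ is spanned by grouplike elements, the assertions follow. $\square$

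In particular, $T_x$ acts diagonalizably on $A$, and $T_{\gamma.x}=T_x$. The same formula defines an action of $\hat T_x$ by algebra automorphisms on $A_{T_x}:=\bigoplus_{g\in T_x}A_g$. A subspace of $A_{T_x}$ is graded if and only if it is stable under this action. Note that $x^{-1}=S(x)\in A_{T_x}$ and that the groups $T_x$ generate $G_0$.

# 2 Products of grouplike elements

**2.1** We keep the assumptions of Section 1. For $a,b\in A$, define
$$\rho(a,b):=\sum_g (g.b_{(1)})S(b_{(2)})\otimes S(a_{(1)})(a_{(2)})_g .$$
For $x,y\in X$, we get
$$\rho(x,y)=\sum_{g\in T_x}[g,y]\otimes x^{-1}x_g,\qquad \Delta(xy)=(x\otimes x)\,\rho(x,y)\,(y\otimes y). \tag{2}$$
As $A$ is cocommutative, $\rho(x,y)$ is a symmetric tensor. By bilinearity, so is every $\rho(a,b)$. Let $W(a,b)$ be the smallest subspace $W$ with $\rho(a,b)\in W\otimes W$. It can be read off from either tensor factor. The second factor shows that $W(a,b)\subset A_k$ if $a\in A_k$.

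Let $P(x,y)\subset\hat T_x$ be the group of characters that are trivial on the stabilizer of $y$ in $T_x$. If we collect the terms of $\rho(x,y)$ by cosets of this stabilizer, both families of tensor factors become linearly independent. Hence
$$W(x,y)\,y=\operatorname{Span}(T_x.y),\qquad x\,W(x,y)=\operatorname{Span}(P(x,y).x). \tag{3}$$
The first equation shows that $W(\gamma.x,y)=W(x,y)$ for $\gamma\in\hat T_x$. The second shows that $W(x,g.y)=W(x,y)$ for $g\in T_x$, because $y$ and $g.y$ have the same stabilizer in the abelian group $T_x$.

For abelian groups in characteristic zero, the spaces in (3) are studied in dual form in [10], Sec. 3, which is the model for Paragraph 2.3.

**2.2** We call a finite-dimensional subalgebra of $A$ *admissible* if it is graded and is a subcoalgebra. Such a subalgebra contains the inverses of its grouplike elements, so it is stable under $S$. Intersections of admissible subalgebras are admissible.

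**Lemma** Let $L$ and $M$ be admissible.

1. For $z\in X$, the space $Mz$ is a subcoalgebra. Two such spaces are equal or have intersection zero.
2. $ML$ is a subcoalgebra of dimension $\dim M\cdot\dim L/\dim(M\cap L)$.
3. If $M\subset L$, then $\dim M$ divides $\dim L$.

**Proof.** For $u\in X\cap M$, we have $W(u,z)\subset u^{-1}C_u\subset M$. So $\Delta(uz)\in Mz\otimes Mz$ by (2). If $z'\in X\cap Mz$, then $Mz'\subset Mz$, with equality for reasons of dimension. This proves the first assertion, and the third follows. For $z,z'\in X\cap L$, we have $Mz=Mz'$ if and only if $z'z^{-1}\in M\cap L$. Thus $ML$ is the direct sum of $\dim L/\dim(M\cap L)$ spaces $Mz$. $\square$

**2.3 Proposition** For $x,y\in X$, the space $W:=W(x,y)$ is an admissible subalgebra that is stable under $T_x$. It is therefore a Yetter-Drinfel'd Hopf algebra over $K[T_x]$.

**Proof.** For $g\in T_x$, we have
$$W[g,y]=W(x,g.y)(g.y)y^{-1}=\operatorname{Span}(T_x.y)y^{-1}=W,$$
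so $W$ is a subalgebra. By (3), we have $g.W=W(x,g.y)=W$ and $\gamma.W=W(\gamma.x,y)=W$ for $\gamma\in\hat T_x$. So $W$ is $T_x$-stable and graded.

By (3), $xW$ is a subcoalgebra. For $w\in W$, we have in $A\hat\otimes A$
$$\Delta(w)=\Delta(x)^{-1}\Delta(xw)=(1\otimes x^{-1})(x^{-1}\otimes1)\Delta(xw).$$
Left multiplication by $x^{-1}\otimes1$ maps $xW\otimes A$ to $W\otimes A$. Left multiplication by $1\otimes x^{-1}$ preserves $W\otimes A$, because $x^{-1}\in A_{T_x}$ and $W$ is $T_x$-stable. So $W$ is a coideal on one side, and hence a subcoalgebra. $\square$

By (1), the spaces $W(x,y)$ generate $U$. Therefore $U$ is graded. Since $G_0$ is normal in $G$, equation (1) also shows that $U$ is $G$-stable.

**2.4 Proposition** We have $T_xT_y=T_yT_x$ for all $x,y\in X$, and $G_0$ is a nilpotent normal subgroup of $G$.

**Proof.** For $g\in T_x$, we have $g.y\in W(x,y)y\subset A_{T_x}A_{T_y}$. Thus $gT_yg^{-1}=T_{g.y}\subset T_xT_y$. This gives $T_yT_x\subset T_xT_y$, and equality follows by counting.

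In particular, $T_x$ permutes with all its conjugates $T_{h.x}$. A subgroup of a finite group with this property is subnormal, and a nilpotent subnormal subgroup lies in the Fitting subgroup (cf. [4], Thm. 2.8 and Thm. 2.2). So $G_0$ lies in the Fitting subgroup. $\square$

**2.5** The main tool of this article is the following consequence of the symmetry of $\rho$ on products.

**Proposition** Let $z\in X$, $k\in G$, and $\gamma\in\hat T_z$. Suppose that $a\in A_k$ and that $h.b=\gamma(h)b$ for all $h\in T_z$. Then the map
$$\alpha:A\to A,\quad u\mapsto (k.z)^{-1}\,u\,(\gamma.z)$$
satisfies $(\alpha\otimes\operatorname{id})\rho(a,b)=(\operatorname{id}\otimes\alpha)\rho(a,b)$. In particular, it maps $W(a,b)$ bijectively onto itself.

**Proof.** (1) We have $\Delta(az)=\sum_g a_{(1)}(g.z)\otimes(a_{(2)})_gz$. In the summand for $g$, the factor $a_{(1)}$ has degree $kg^{-1}$, so that $S(a_{(1)}(g.z))=(k.z)^{-1}S(a_{(1)})$. For $y\in X$, we therefore get from (1)
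$$\begin{aligned}\rho(az,y)&=\sum_{g\in G,\,h\in T_z}[gh,y]\otimes(k.z)^{-1}S(a_{(1)})(a_{(2)})_g\,z_h\\&=\sum_{h\in T_z}(1\otimes(k.z)^{-1})\,\rho(a,h.y)\,([h,y]\otimes z_h).\end{aligned}$$
Write $y=\sum_{\delta\in\hat T_z}y^\delta$, where $h.y^\delta=\delta(h)y^\delta$, and put
$$t_\delta:=(1\otimes(k.z)^{-1})\,\rho(a,y^\delta)\,(1\otimes\delta.z).$$
Since $\sum_h\delta(h)[h,y]\otimes z_h=(1\otimes\delta.z)\rho(\delta.z,y)$, we have $\rho(az,y)=\sum_\delta t_\delta\,\rho(\delta.z,y)$. Replacing $y$ by $l.y$ for $l\in T_z$, we obtain
$$\rho(az,l.y)=\sum_{\delta\in\hat T_z}t_\delta\,m_{\delta l},\qquad m_{\delta l}:=\delta(l)\,\rho(\delta.z,l.y). \tag{4}$$

(2) By (2), we have
$$m_{\delta l}=\sum_{h\in T_z}(1\otimes(\delta.z)^{-1})\;\delta(h)\;(h.y\otimes1)\;(1\otimes z_{hl^{-1}})\;((l.y)^{-1}\otimes1).$$
So the square matrix $(m_{\delta l})$ over $A\otimes A$ is a product of three invertible diagonal matrices, the character table of $T_z$, and the matrix $(1\otimes z_{hl^{-1}})_{h,l}$. The last one has the inverse $(1\otimes(z^{-1})_{hl^{-1}})_{h,l}$. Hence $(m_{\delta l})$ is invertible.

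(3) The flip is an automorphism of the algebra $A\otimes A$, and it fixes all $m_{\delta l}$ and the left sides of (4). By the preceding step, it fixes all $t_\delta$. As $b$ is a linear combination of elements $y^\gamma$, the tensor $(\operatorname{id}\otimes\alpha)\rho(a,b)$ is symmetric, which is the asserted equation. It implies $\alpha(W(a,b))\subset W(a,b)$, and $\alpha$ is injective. $\square$

# 3 The structure theorem

**3.1** As in [10], Sec. 2, we change the group. If we restrict the action to $G_0$ and coarsen the grading along $G_0\to G_A$, then $A$ becomes a Yetter-Drinfel'd Hopf algebra over $K[G_A]$ with the same $\sigma$, $\rho$, and $U$. We have already seen that $U$ is a Yetter-Drinfel'd submodule for the original group. So we assume in this section that $G=G_A$. This means that $G$ acts faithfully and is generated by the groups $T_x$.

**3.2** For $x\in X$, put $W_x:=x^{-1}C_x$. This space has dimension $|T_x|$.

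**Proposition**

1. $W_x$ is the subalgebra generated by the elements $[g,y]$ with $g\in T_x$ and $y\in X$. It is admissible.
2. If $L$ is admissible, then $W_xL$ is admissible.

**Proof.** By (3), we have $(\gamma.x)W(x,y)=\operatorname{Span}(\gamma P(x,y).x)$ for $\gamma\in\hat T_x$. Hence $W_xW(x,y)\subset W_x$, and
$$x\,W(x,y_1)\cdots W(x,y_n)=\operatorname{Span}\big(P(x,y_1)\cdots P(x,y_n).x\big).$$
Since the action is faithful, the groups $P(x,y)$ generate $\hat T_x$. So $W_x=W(x,y_1)\cdots W(x,y_n)$ for suitable $y_i$, and it is the subalgebra generated by all $W(x,y)$. It is graded, and it is a subcoalgebra by the first assertion of Lemma 2.2.

Now let $z\in X\cap L$ and $y\in X$. With $y^\gamma$ as in Paragraph 2.5, we have
$$W(x,y)\subset\sum_{k\in T_x,\ \gamma\in\hat T_z}W(x_k,y^\gamma)\subset W_x. \tag{5}$$
The second inclusion holds because $x_k$ is a linear combination of the elements $\delta.x$. By Proposition 2.5, every element of $W(x_k,y^\gamma)$ has the form $\alpha(u)$ with $u\in W(x_k,y^\gamma)$, and
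$$z\,\alpha(u)=[k,z]^{-1}u\,(\gamma.z)\in W_xL.$$
Thus $LW(x,y)\subset W_xL$ for all $y$, and so $LW_x\subset W_xL$. Therefore $W_xL$ is a subalgebra. It is graded, and it is a subcoalgebra by Lemma 2.2. $\square$

**3.3** By Proposition 3.2, $W_x$ depends only on $T_x$. If $T_{x_1},\dots,T_{x_r}$ are the distinct groups of this form, then $U=W_{x_r}\cdots W_{x_1}$. In particular, $U$ is admissible, and hence a finite-dimensional Yetter-Drinfel'd Hopf subalgebra.

**Theorem** We have $Uz=zU$ for all $z\in X$, and $A/AU^+$ is a group ring $K[Q]$. Choose for each $s\in Q$ a preimage $x_s\in X$, with $x_1=1$. Then $A=\bigoplus_{s\in Q}Ux_s$, and
$$(ux_s)(vx_t)=u\,(x_svx_s^{-1})\,\tau(s,t)\,x_{st},\qquad \tau(s,t):=x_sx_tx_{st}^{-1}\in U,$$
$$\Delta(ux_s)=\sum_g u_{(1)}[g,x_s]\,x_s\otimes(u_{(2)})_g\,x_s$$
for $u,v\in U$. In particular, $A$ is a crossed product of $U$ and $K[Q]$.

**Proof.** (1) Let $z\in X$, and let $u$ lie in a summand $W(x_k,y^\gamma)$ of (5) with $y^\gamma\neq0$. Then $\gamma\in P(z,y)$, so $z=(\gamma.z)w$ for some $w\in W(z,y)$ with $\epsilon(w)=1$. By Proposition 2.5,
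$$uz=(k.z)\,\alpha(u)\,w\equiv\epsilon(u)\,(k.z)\pmod{AU^+}.$$
Since $u\in A_k$, we have $\epsilon(u)=0$ unless $k=1$. Thus $uz\equiv\epsilon(u)z$. These elements $u$ span all spaces $W(x,y)$, and $AU^+$ is a left ideal. It follows that $ua\equiv\epsilon(u)a$ for all $u\in U$ and $a\in A$.

(2) By (2), $zU$ is a subcoalgebra. As in Lemma 2.2, $A$ is the direct sum of the distinct spaces $zU$. Hence $AU^+$ is the direct sum of the corresponding spaces $zU^+$, and two grouplike elements are congruent modulo $AU^+$ if and only if they lie in the same space $zU$. By the first step, all grouplike elements of $Uz$ are congruent to $z$. So $Uz\subset zU$, and equality holds for reasons of dimension.

(3) It follows that $AU^+=U^+A$ is an ideal. It is spanned by differences of grouplike elements, so it is a coideal. It is also an $S$-stable Yetter-Drinfel'd submodule. Since $g.y=[g,y]y\equiv y$, the group $G_A$ acts trivially on the quotient. The quotient is therefore an ordinary Hopf algebra with a basis $Q$ of grouplike elements.

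Let $\pi$ be the projection. Since $\pi(g.b)=\pi(b)$, the map $(\pi\otimes\operatorname{id})\Delta$ is an algebra homomorphism. It defines a $Q$-grading of the algebra $A$ with components $Ux_s$. This gives the formula for the product, and the formula for the coproduct is that of Paragraph 1.1. $\square$

**3.4** To bound $\dim U$, we need to control intersections with $W_x$.

**Lemma** Let $F$ be a subgroup of $T_x$, and let $N\subset W_x$ be an admissible subalgebra containing $[g,y]$ for all $g\in F$ and $y\in X$. Let $p$ be a prime.

1. If $p$ divides $|F|$, then $p$ divides $\dim N$.
2. If $p$ does not divide $|T_x:F|$, then $p$ does not divide $|T_x|/\dim N$.

**Proof.** By (1) and Lemma 2.2, we may replace $N$ by $\bigcap_{g\in T_x}g.N$. So we assume that $N$ is $T_x$-stable. Then $\Delta(xN)\subset xN\otimes A$, so $xN$ is a subcoalgebra of $C_x$, say $xN=\operatorname{Span}(P.x)$ with $P\subset\hat T_x$. For $\gamma\in P$, we have $\gamma.(xN)=(\gamma.x)N\subset xN$. Hence $P$ is a subgroup of order $\dim N$.

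For $y\in X$, the admissible subalgebra $N_y:=N\cap W(x,y)$ has dimension $|P\cap P(x,y)|$. The subcoalgebra $N_yy$ is spanned by a subset $Y$ of $T_x.y$. For $y'\in Y$ and $g\in F$, we have $[g,y']\in N\cap W(x,y')=N_y$, so that $g.y'\in Y$. Thus $Y$ is a union of $F$-orbits, all of length $|F.y|$, and $|F.y|$ divides $|P\cap P(x,y)|$.

If $p$ divides $|F|$, it divides some $|F.y|$ by faithfulness. This proves the first assertion. If $p$ does not divide $|T_x:F|$, it does not divide $|P(x,y)|/|F.y|=|T_x.y|/|F.y|$. Then $P$ contains the Sylow $p$-subgroup of every $P(x,y)$, and hence that of $\hat T_x$. $\square$

**3.5 Theorem** Let $p^d$ and $p^e$ be the exact powers of a prime $p$ in $|G_A|$ and $\dim U$. If $d=0$, then $e=0$. Otherwise $1\le e\le\lfloor d^2/4\rfloor+1$, and $e=d$ if the Sylow $p$-subgroup of $G_A$ is cyclic.

**Proof.** Enumerate the groups $T_i:=T_{x_i}$ so that $|T_1|$ contains the largest power $p^t$ of $p$. Put $F_i:=T_1\cdots T_i$ and $M_i:=W_{x_i}\cdots W_{x_1}$. By Propositions 2.4 and 3.2, these are subgroups and admissible subalgebras, with $F_r=G$ and $M_r=U$. For $i\ge2$, put
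$$F:=T_i\cap F_{i-1},\qquad N:=W_{x_i}\cap M_{i-1}.$$
By (1), the pair $F,N$ satisfies the hypothesis of Lemma 3.4. Let $p^{d_i}$ and $p^{e_i}$ be the exact powers of $p$ in
$$|F_i:F_{i-1}|=|T_i:F|\qquad\text{and}\qquad\dim M_i/\dim M_{i-1}=|T_i|/\dim N.$$
There are three cases:

- If $d_i=0$, then $e_i=0$ by the second part of Lemma 3.4.
- If $d_i>0$ and $p\nmid|F|$, then $e_i\le d_i$.
- If $d_i>0$ and $p\mid|F|$, then $e_i\le t-1$ by the first part of Lemma 3.4.

In each case, $e_i\le d_i\max(1,t-1)$. Summing over $i$, we get
$$t\le e\le t+(d-t)\max(1,t-1).$$
We have $t=0$ if and only if $d=0$. For $t=1$, the right side is $d\le d^2/4+1$. For $t\ge2$, it is $1+(t-1)(d-t+1)\le1+d^2/4$.

Since $G$ is nilpotent, its Sylow $p$-subgroup is generated by those of the groups $T_i$. If it is cyclic, we therefore have $t=d$, and so $e=d$. $\square$

**Corollary** If $A$ is finite-dimensional, every prime divisor of $|G_A|$ divides $\dim A$. In particular, $A$ is trivial if $\dim A$ is prime to the order of the Fitting subgroup of the original group.

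By duality (cf. [9], Par. 1.2), the last statement also holds for commutative semisimple Yetter-Drinfel'd Hopf algebras over an algebraically closed field.

**3.6** In this paragraph and the next, we assume that $G$ is abelian. Then $G$ acts diagonalizably, and $A=\bigoplus A_k^\gamma$, where $A_k^\gamma$ is the eigenspace in $A_k$ for the character $\gamma$ of $G$. We call $(k,\gamma)$ the bidegree.

If $a\in A_k$ and $b$ is an eigenvector for $\gamma$, the two tensor factors of $\rho(a,b)$ show that $W(a,b)\subset A_k^\gamma$. The sum $E$ of these spaces is also the sum of all $W(x,y)$. So $E$ generates $U$, and $S(E)=E$ by Proposition 2.3.

**Theorem** $U$ is commutative.

**Proof.** Let $z\in X$, and let $u\in W(a,b)\subset A_k^\gamma$ as above. By Proposition 2.5, the element $u':=\alpha(u)$ lies in $A_k^\gamma$ and satisfies $u(\gamma.z)=(k.z)u'$. If $c$ is the component of $z$ of bidegree $(h,\delta)$, comparing bidegrees gives
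$$\gamma(h)\,uc=\delta(k)\,cu'.$$
We have $S(uc)=\delta(k)S(c)S(u)$ and $S(cu')=\gamma(h)S(u')S(c)$. So the scalars cancel when we apply $S$, and $S(c)S(u)=S(u')S(c)$. Every $g.z$ is a linear combination of the components $c$. Hence
$$(g.z)^{-1}S(u)\,(g.z)=S(\alpha(u))\qquad\text{for all }g\in G. \tag{6}$$
The right side is independent of $g$, so $[g,z]$ commutes with $S(u)$. Thus the generators of $U$ commute with $S(E)=E$. $\square$

**3.7 Theorem** As an algebra, $U$ is a product of copies of $K$. The maps $\nu_s(u):=x_s^{-1}ux_s$ are automorphisms of the Yetter-Drinfel'd Hopf algebra $U$, and they commute with each other.

**Proof.** (1) Let $x,y\in X$ and $W:=W(x,y)$. By Paragraph 3.6, we can write $\rho(x,y)=\sum_iu_i\otimes v_i$ with bases $(u_i)$ and $(v_i)$ of $W$ such that $u_i$ and $v_i$ have the same bidegree $(k_i,\gamma_i)$. Then $\sigma(x\otimes y)=\sum_iu_iy\otimes xv_i$ and
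$$\sigma(xv_i\otimes y)=\sum_g gk_i.y\otimes x_gv_i=\sum_jk_i.(u_jy)\otimes xv_jv_i.$$
The equation $(\Delta\otimes\operatorname{id})\sigma(x\otimes y)=(\operatorname{id}\otimes\sigma)(\sigma\otimes\operatorname{id})(x\otimes y\otimes y)$ therefore reads
$$\sum_i\Delta(u_iy)\otimes xv_i=\sum_{i,j}\gamma_j(k_i)\,u_iy\otimes u_j(k_i.y)\otimes xv_jv_i.$$
By cocommutativity, $\Delta(uy)=\sum_k(u_{(1)})_k\,y\otimes u_{(2)}(k.y)$. We cancel $y$ in the first factor and $x$ in the third. We then take the part whose first factor has degree $k$, cancel $k.y$ in the second factor, and sum over $k$. This yields
$$\sum_i\Delta(u_i)\otimes v_i=\sum_{i,j}\gamma_j(k_i)\,u_i\otimes u_j\otimes v_jv_i. \tag{7}$$

(2) Flipping the first two factors fixes the left side of (7) and turns the right side into $\sum\sigma(u_i\otimes u_j)\otimes v_jv_i$. For $w_i:=S^{-1}(u_i)$, we get from $\Delta S=\sigma(S\otimes S)\Delta$ that
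$$\sum_i\Delta(w_i)\otimes v_i=\sum_{i,j}w_i\otimes w_j\otimes v_jv_i.$$
So $\lambda\mapsto\sum_i\lambda(w_i)v_i$ is an algebra isomorphism from $W^*$ to $W$. As $W$ is spanned by grouplike elements, it is therefore spanned by idempotents. Thus $U$ is a finite-dimensional commutative algebra generated by idempotents, which proves the first assertion.

(3) Put $\alpha_s:=S^{-1}\nu_sS$. By (6), this map agrees on each $W(a,b)\subset A_k^\gamma$ with the map $\alpha$ of Proposition 2.5 for $z=x_s$. Hence $\nu_s$ preserves bidegrees on $S(E)=E$, and so on $U$. It follows that $\alpha_s$ is an algebra automorphism that preserves bidegrees, and that
$$(\alpha_s\otimes\operatorname{id})\rho(a,b)=(\operatorname{id}\otimes\alpha_s)\rho(a,b)\qquad\text{for all }a,b\in A. \tag{8}$$
Applying $\alpha_s\otimes\alpha_s\otimes\operatorname{id}$ to (7) and using (8) in each bidegree, we get
$$\sum_i(\alpha_s\otimes\alpha_s)\Delta(u_i)\otimes v_i=\sum_i\Delta(u_i)\otimes\alpha_s(v_i)=\sum_i\Delta(\alpha_s(u_i))\otimes v_i.$$
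So $\alpha_s$ is compatible with $\Delta$ on $E$, and hence on $U$. It therefore commutes with $S$, which gives $\nu_s=\alpha_s$.

Since $U$ is commutative, we have $\nu_t\nu_s=\nu_{st}$. For $\rho=\rho(x,y)$, equation (8) now gives
$$(\nu_t\nu_s\otimes\operatorname{id})\rho=(\operatorname{id}\otimes\nu_t\nu_s)\rho=(\nu_s\otimes\nu_t)\rho=(\nu_s\nu_t\otimes\operatorname{id})\rho.$$
So $\nu_s$ and $\nu_t$ commute on $E$, and hence on $U$. $\square$

This proves Theorem A, except for the sharpness of the bound, which is shown in Paragraph 4.2.

**3.8** If $|G_A|=p$ is prime, then $\dim U=p$. The $p$-group $G\times\hat G$ permutes the $p$ grouplike elements of $U$ and fixes $1$, so it fixes all of them. Hence $U\cong K[\mathbb Z_p]\cong K^{\mathbb Z_p}$, with trivial action and coaction. The coproduct in Theorem 3.3 then becomes that of the tensor product coalgebra. This is the decomposition obtained in [9], Sec. 7.

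# 4 Examples

**4.1** In this section, $K$ is algebraically closed of characteristic zero, $p$ is any prime, and $\zeta$ is a primitive $p$-th root of unity.

**4.2** We use the following special case of a construction of N. Andruskiewitsch, as presented in [9], Prop. 3.2. Let $C$, $P$, and $Q$ be finite abelian groups. Suppose that $z_s(u)\in C$ and $\gamma_s(u)\in\hat C$ depend homomorphically on both $s\in Q$ and $u\in P$, and that $\tau_u$ are normalized $2$-cocycles on $Q$ with
$$\tau_{u+v}(s,t)=\gamma_t(u)\big(z_s(v)\big)\,\tau_u(s,t)\,\tau_v(s,t).$$
Then the tensor product coalgebra $K^P\otimes K[Q]$ is a Yetter-Drinfel'd Hopf algebra over $K[C]$. Its product is $(e_u\otimes x_s)(e_v\otimes x_t)=\delta_{uv}\tau_u(s,t)e_u\otimes x_{s+t}$. The element $e_u\otimes x_s$ has degree $z_s(u)$, and $C$ acts on it by the character $\gamma_s(u)$.

**Proposition** For every $d\geq1$, there is an example with $|G_A|=p^d$ and $\dim U=p^{\lfloor d^2/4\rfloor+1}$.

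**Proof.** For $d=1$, take a nontrivial example from [9], Sec. 3. For $d\geq2$, put $a:=\lfloor d/2\rfloor$ and $b:=d-a$. Let $C=Q=\mathbb F_p^a\times\mathbb F_p^b$ and $P=\mathbb F_p\times\mathbb F_p^{a\times b}$. For $u=(\mu,V)\in P$, define
$$z_s(u):=(\mu s_1,V^{\mathsf T}s_1),\qquad\gamma_s(u)(c):=\zeta^{c_1^{\mathsf T}Vs_2+\mu c_2^{\mathsf T}s_2},\qquad\tau_u(s,t):=\zeta^{\mu s_1^{\mathsf T}Vt_2}.$$
Each $\tau_u$ is a bicharacter, and hence a cocycle. For $v=(\mu',V')$, the compatibility condition follows by expanding $(\mu+\mu')s_1^{\mathsf T}(V+V')t_2$. The degrees generate $C$, and the action is faithful, so $G_A=C$.

The generators of $U$ are the characters $u\mapsto\gamma_s(u)(c)$ of $P$, viewed as elements of $K^P\otimes x_0$. They generate $\hat P$. So $\dim U=|P|=p^{ab+1}$. $\square$

**4.3** The next construction combines a direct sum of group rings with a direct sum of dual group rings. It is similar in spirit to the construction of N. Andruskiewitsch and S. Natale from matched pairs (cf. [1]).

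Let $R:=\mathbb Z/p^4\mathbb Z$ and $r\geq1$. Let $M:=R^r$ be the module of column vectors, and let $N$ be the set of row vectors $(\xi_1,0,\dots,0)$ with $\xi_1\in pR$. For $a,b\in M$ and $\xi,\eta\in N$, define
$$a\circ_\xi b:=a+b-a\xi b,\qquad\xi\circ_a\eta:=\xi+\eta-\xi a\eta.$$
Then $(M,\circ_\xi)$ is a group and $(N,\circ_a)$ is an abelian group, both with unit element $0$. We have
$$\begin{aligned}1-(a\circ_\xi b)\xi&=(1-a\xi)(1-b\xi),&1-\xi(a\circ_\xi b)&=(1-\xi a)(1-\xi b),\\1-a(\xi\circ_a\eta)&=(1-a\xi)(1-a\eta),&1-(\xi\circ_a\eta)a&=(1-\xi a)(1-\eta a).\end{aligned} \tag{9}$$
Let $A$ have the basis $\langle a,\xi\rangle$, where $a\in M$ and $\xi\in N$, and define
$$\langle a,\xi\rangle\langle b,\eta\rangle:=\delta_{\xi\eta}\langle a\circ_\xi b,\xi\rangle,\qquad\Delta\langle a,\xi\rangle:=\sum_{\xi'\circ_a\xi''=\xi}\langle a,\xi'\rangle\otimes\langle a,\xi''\rangle.$$
The unit is $\sum_\xi\langle0,\xi\rangle$, and the counit is $\epsilon\langle a,\xi\rangle=\delta_{\xi0}$.

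The matrices $1-a\xi$ form a subgroup $G_1$ of $\operatorname{GL}_r(R)$ with $NG_1=N$. Put $T:=1+pR$. We have two commuting actions by algebra and coalgebra automorphisms:
$$g.\langle a,\xi\rangle:=\langle ga,\xi g^{-1}\rangle\quad(g\in G_1),\qquad t*\langle a,\xi\rangle:=\langle at,t^{-1}\xi\rangle\quad(t\in T).$$
Let $\chi\in\hat T$ act on $\langle a,\xi\rangle$ by the scalar $\chi(1-\xi a)$. We grade $A$ by $G_1$, giving $\langle a,\xi\rangle$ the degree $1-a\xi$, and by $\hat T$, using the eigenspaces of $*$. Then $A$ is a Yetter-Drinfel'd module over $G:=G_1\times\hat T$. By (9), product, coproduct, unit, and counit are linear and colinear. The quasisymmetry is
$$\sigma(\langle a,\xi\rangle\otimes\langle b,\eta\rangle)=\langle gb,\eta g^{-1}\rangle\otimes\langle at,t^{-1}\xi\rangle,\qquad g=1-a\xi,\quad t=1-\eta b. \tag{10}$$

**Proposition** $A$ is a Yetter-Drinfel'd Hopf algebra over $K[G]$ that is spanned by grouplike elements.

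**Proof.** In $A\hat\otimes A$, the product $\Delta\langle a,\xi\rangle\,\Delta\langle b,\eta\rangle$ is the sum of the terms
$$\langle a,\xi'\rangle\langle gb,\eta'g^{-1}\rangle\otimes\langle at,t^{-1}\xi''\rangle\langle b,\eta''\rangle,\qquad g=1-a\xi'',\quad t=1-\eta'b,$$
over all decompositions $\xi=\xi'\circ_a\xi''=\xi'g+\xi''$ and $\eta=\eta'\circ_b\eta''=\eta'+t\eta''$. A term is nonzero if and only if $\eta'=\xi'g$ and $\xi''=t\eta''$. This forces $\xi=\eta'+\xi''=\eta$.

Conversely, if $\xi=\eta$, there is exactly one nonzero term for each $\xi'\in N$. With $c:=a\circ_\xi b$, we have for this term
$$a\circ_{\xi'}gb=a+b-a(\xi''+\eta')b=c=at\circ_{\eta''}b.$$
So it equals $\langle c,\xi'\rangle\otimes\langle c,\eta''\rangle$. By (9), we have $1-\xi'c=(1-\xi'a)t$, and therefore
$$\xi'\circ_c\eta''=\xi'+(1-\xi'a)t\eta''=\xi'\circ_a\xi''=\xi.$$
Hence the sum is $\Delta\langle c,\xi\rangle$. The remaining bialgebra axioms are immediate.

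The elements $x_{a,\psi}:=\sum_\xi\psi(\xi)\langle a,\xi\rangle$, where $\psi$ is a character of $(N,\circ_a)$, form a basis of grouplike elements. They are units in $A\cong\prod_\xi K[M,\circ_\xi]$. So $x_{a,\psi}\mapsto x_{a,\psi}^{-1}$ defines an antipode, which is automatically linear and colinear (cf. [5], Lem. 1.2). $\square$

In the remaining two paragraphs, $e_1,\dots,e_r$ is the standard basis of $M$, and
$$x:=\sum_\xi\langle e_1,\xi\rangle,\qquad V:=\operatorname{Span}\{\langle a,\xi\rangle\mid a\in pM,\ \xi\in N\}.$$

**4.4** Recall the definition of the core of a grouplike element $x$ for abelian $G$ (cf. [5], Sec. 4). One chooses a grouplike element $x'$ such that $1$ occurs in the expansion of $xx'$ in grouplike elements. The core is the span of the grouplike elements that occur in this expansion. By (2), it equals $xW(x,x')x'$.

**Theorem** For $r=1$, the group $G$ is abelian, $A$ has dimension $p^7$, and the core of $x$ is $V=U$. It is not trivial.

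**Proof.** Here $G=T\times\hat T$ has order $p^6=\dim V$. The component of $x$ of $G_1$-degree $g$ is $\langle1,1-g\rangle$. Its stabilizer under $*$ is trivial, so all its $\hat T$-components are nonzero. Thus $T_x=G$.

If $1$ occurs in $xx'$ for $x'=x_{a,\psi}$, then $a\equiv-1\pmod p$. Consequently $xx'$ lies in the subcoalgebra $V$. Moreover, $a$ is a unit, so the stabilizer of $x'$ in $G$ is trivial. By (3), the core has dimension $|G|$, and therefore equals $V$. Also $W(x,x')=W_x=U$, so that $xUx'$ is a coset of $U$ containing $1$, and $V=U$.

Finally, (10) gives
$$\sigma(\langle p,p\rangle\otimes\langle p,0\rangle)=\langle p-p^3,0\rangle\otimes\langle p,p\rangle.$$
As $p^3\ne0$ in $R$, this differs from the flip. $\square$

This disproves the conjecture of [5], for every prime $p$.

**4.5 Proposition** For $r=2$, the algebra $U$ is not commutative.

**Proof.** The element $\langle e_1,0\rangle$ has $G_1$-degree $1$, and all its $\hat T$-components are nonzero. Since every element of $G_1$ occurs as a $G_1$-degree, we get $G_0=G$.

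The $\hat T$-orbit of $x$ spans the same space as the elements $\langle e_1,\xi\rangle$. Hence $\operatorname{Span}(G.x)$ is spanned by the $\langle a,\xi\rangle$ with $a\in e_1+pM$. This space is $Vx$, and so $V\subset U$. For $\xi=(p,0)$, we have
$$pe_2\circ_\xi pe_1=pe_1+pe_2-p^3e_2,\qquad pe_1\circ_\xi pe_2=pe_1+pe_2.$$
Therefore $\langle pe_1,\xi\rangle$ and $\langle pe_2,\xi\rangle$ do not commute. $\square$

# 5 Semisimple Yetter-Drinfel'd Hopf algebras over groups of prime order

**5.1** In this section, $C=\langle g\rangle$ has prime order $p$, and $A$ is a semisimple Yetter-Drinfel'd Hopf algebra over $K[C]$ of finite dimension $n$, where $K$ has characteristic zero. We assume that $p\nmid n$ and show that $A$ is trivial. Since $A$ is defined over a finitely generated field, we may take $K=\mathbb C$. Let $\gamma\in\hat C$ be a generator and $\zeta:=\gamma(g)$.

The Radford biproduct $B:=A\otimes\mathbb C[C]$ is semisimple. So it is cosemisimple and $S_B^2=\operatorname{id}$ (cf. [7]). Its Drinfel'd double $D$ is semisimple of dimension $p^2n^2$. The finite-dimensional $D$-modules, i.e., the Yetter-Drinfel'd modules over $B$, form a modular category with twist $\theta(v)=v^{(1)}.v^{(2)}$ and the usual dimensions $d_X$ (cf. [3]).

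We need the following properties of its $S$-matrix $(s_{XL})$ (cf. [2], Sec. 3.1). Every homomorphism from the Grothendieck ring to $\mathbb C$ has the form $X\mapsto s_{XL}/d_L$ for a simple module $L$. With sums over the simple modules, we have
$$\sum_X|s_{XL}|^2=\dim D,\qquad\sum_Xd_X\theta_Xs_{XL}=\theta_L^{-1}d_L\sum_Xd_X^2\theta_X,\qquad\sum_Xd_X^2\theta_X\neq0. \tag{11}$$

**5.2** We view $\gamma$ as a character of $B$ through the projection onto $\mathbb C[C]$. Then $\Gamma:=C\times\hat C$ is a group of grouplike elements of $D$. We write $\chi_X$ for the character of $\Gamma$ on a $D$-module $X$.

The group $\Gamma$ acts on $A$ by algebra automorphisms; let $f$ be the character of this action. An element $b\in\Gamma$ permutes the simple ideals of $A$. On a fixed ideal, it is conjugation by a matrix $u$ of finite order, and so has trace $|\operatorname{Tr}u|^2$. It fixes the one-dimensional ideal that belongs to the counit. Hence $f(b)\ge1$.

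Write $B^*=A'\cdot\mathbb C[\hat C]$, where $A'$ is the subalgebra of coinvariants for the restriction map to $\mathbb C[C]^*$. Conjugation by $\Gamma$ in $D$ preserves $A$, where it is the given action. It acts contragrediently on $B$ and $B^*$ and preserves $A'$, so its character on $A'$ is $\bar f=f$. Multiplication $A\otimes A'\otimes\mathbb C[\Gamma]\to D$ is bijective. Consequently, conjugation by $b$ on $D$ has trace $p^2f(b)^2$, and
$$V:=D\otimes_{\mathbb C[\Gamma]}\mathbb C\qquad\text{has}\qquad\chi_V=f^2.$$

**Lemma** For every $b\in\Gamma$, there is a simple $D$-module $L(b)$ of dimension $d(b):=n/f(b)$. In particular, $f(b)$ is an integer dividing $n$. We can choose $L(g\gamma)$ with twist $\zeta$.

**Proof.** The map $X\mapsto\chi_X(b)$ is a ring homomorphism, so $\chi_X(b)=s_{XL}/d_L$ for a simple module $L=:L(b)$. The trace of conjugation by $b$ on $D$ is $\sum_X|\chi_X(b)|^2$. So (11) gives $p^2f(b)^2=p^2n^2/d_L^2$. Thus $f(b)=n/d_L$, and this rational algebraic integer is an integer.

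By (11), the regular character of $D$ satisfies $\operatorname{Tr}(\theta b)=\theta_L^{-1}\operatorname{Tr}(\theta)$, with $\operatorname{Tr}(\theta)\ne0$. The regular character is an integral on $D$. Up to a scalar, it is therefore $h\varphi\mapsto\lambda(h)\varphi(\Lambda)$ for $h\in B$ and $\varphi\in B^*$, where $\Lambda\in B$ and $\lambda\in B^*$ are nonzero integrals. We have $\theta=\sum_ih_ih^i$ for dual bases of $B$ and $B^*$. Up to that scalar, $\operatorname{Tr}(\theta)$ is $\lambda(\Lambda)$, and $\operatorname{Tr}(\theta g\gamma)=\operatorname{Tr}(g\theta\gamma)$ is
$$\gamma(\Lambda_{(1)})\lambda(g\Lambda_{(2)})=\gamma(g^{-1}\Lambda_{(1)})\lambda(\Lambda_{(2)})=\zeta^{-1}\lambda(\Lambda).$$
So $\theta_{L(g\gamma)}=\zeta$. $\square$

**5.3** The next lemma uses a cyclic rotation of tensor factors. Such operators underlie the theory of higher Frobenius-Schur indicators and the Cauchy theorems proved with it (cf. [6], [8]).

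**Lemma** Suppose that $\theta$ acts on the $D$-modules $X$ and $Y$ by distinct $p$-th roots of unity $\theta_X$ and $\theta_Y$. Then there is an integer $e\geq1$ such that, whenever $p^j$ divides $m\ge1$,
$$p^j\ \big|\ e\cdot\dim\operatorname{Hom}_D(V^{\otimes m}\otimes Y,X).$$

**Proof.** Choose a finitely generated subfield of $\mathbb C$ over which $B$, $V$, $X$, and $Y$ are defined. Its algebraic elements form a number field $E$; put $e:=[E:\mathbb Q]$. Consider the endomorphism
$$r:=(\operatorname{id}\otimes\sigma_{Y,V})\circ\sigma_{V,\,V^{\otimes(m-1)}\otimes Y}\circ(\theta_V\otimes\operatorname{id})$$
of $V^{\otimes m}\otimes Y$. In the braid group on $m+1$ strands, $(\sigma_m^2\sigma_{m-1}\cdots\sigma_1)^m$ is the full twist. Hence $r^m=\theta_Y^{-1}\theta_{V^{\otimes m}\otimes Y}$. Composition with $r$ is therefore an operator on the Hom-space whose $m$-th power is the primitive $p$-th root of unity $\theta_X/\theta_Y$.

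Each eigenvalue $\mu$ of this operator is a root of unity of order divisible by $p^{j+1}$. So $p^j$ divides $[\mathbb Q(\mu):\mathbb Q]$, which divides $e[E(\mu):E]$. The characteristic polynomial has coefficients in $E$, so its degree is a sum of numbers $[E(\mu):E]$. $\square$

**5.4** For $k,l\in\mathbb Z_p$, let $c_{kl}$ be the character $g^i\gamma^j\mapsto\zeta^{ik+jl}$ of $\Gamma$.

**Proposition** Suppose that $\theta$ acts on the $D$-module $X$ by $\zeta^t$. Then there are rational numbers $z_{kl}$ such that
$$\chi_X/f=\sum_{kl=t}z_{kl}\,c_{kl}.$$

**Proof.** The Fourier coefficients of $\chi_X/f$ are
$$z_{kl}=\frac1{p^2}\sum_{b\in\Gamma}\overline{c_{kl}(b)}\,\chi_X(b)/f(b).$$
The automorphism $\zeta\mapsto\zeta^s$ of $\mathbb Q(\zeta)$ carries the term for $b$ to the term for $b^s$. So $z_{kl}$ is rational. Since $f(b)$ divides $n$, the number $p^2nz_{kl}$ is an integer.

Suppose that $kl\ne t$. Let $Y:=B\otimes_{\mathbb C[C]}\mathbb C$, where $g$ acts on $\mathbb C$ by $\zeta^k$. This is a Yetter-Drinfel'd module over $B$ with the coaction
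$$h\otimes1\mapsto h_{(1)}g^lS_B(h_{(3)})\otimes(h_{(2)}\otimes1).$$
On the generator $1\otimes1$, the twist acts by $\zeta^{kl}$, and $\Gamma$ acts by $c_{kl}$. Hence $\theta_Y=\zeta^{kl}$ and $\chi_Y=fc_{kl}$.

For every $D$-module $Y'$, the module $V\otimes Y'$ is induced from the restriction of $Y'$ to $\Gamma$. Frobenius reciprocity therefore gives
$$\dim\operatorname{Hom}_D(V^{\otimes m}\otimes Y,X)=\frac1{p^2}\sum_{b\in\Gamma}f(b)^{2m-1}\,\overline{c_{kl}(b)}\,\chi_X(b).$$
Take $m=(p-1)p^j$. As $f(b)$ divides $n$, it is prime to $p$, and so $f(b)^{2m}\equiv1\pmod{p^j}$. Thus $p^2n$ times this dimension is congruent to $p^2nz_{kl}$ modulo $p^j$. By Lemma 5.3, $p^j$ divides $ep^2nz_{kl}$ for all $j$. Hence $z_{kl}=0$. $\square$

**5.5 Theorem** The action or the coaction of $\mathbb C[C]$ on $A$ is trivial. In particular, $A$ is trivial.

**Proof.** (1) Apply Proposition 5.4 to the trivial module, for which $t=0$. It shows that $d(g^i\gamma^j)=n/f(g^i\gamma^j)$ is the sum of a function of $i$ and a function of $j$. Since $d(1)=1$, we get
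$$d(g\gamma)=d(g)+d(\gamma)-1. \tag{12}$$

(2) Now apply Proposition 5.4 to $X=L(g\gamma)$, for which $t=1$. With $z_k:=z_{k,k^{-1}}$, evaluation at $g$ and at $1$ gives
$$\chi_X(g)=\sum_{k\ne0}f(g)z_k\,\zeta^k,\qquad \frac{d(g\gamma)}n=\sum_{k\ne0}z_k.$$
The number $\chi_X(g)$ lies in $\mathbb Z[\zeta]$, and $\zeta,\dots,\zeta^{p-1}$ is a $\mathbb Z$-basis of this ring. So all $f(g)z_k$ are integers, and so is their sum $d(g\gamma)/d(g)$. Evaluating at $\gamma$ instead, we find that $d(\gamma)$ also divides $d(g\gamma)$.

(3) By (12), $d(g)$ divides $d(\gamma)-1$, and $d(\gamma)$ divides $d(g)-1$. If both $d(g)$ and $d(\gamma)$ were greater than $1$, each would be smaller than the other. Hence $f(g)=n$ or $f(\gamma)=n$. This means that $g$ or $\gamma$ acts on $A$ as the identity. $\square$

This proves Theorem B.
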